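\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{myrule}{Rule}

\newcommand{\var}{\mathsf{var}}
\newcommand{\cla}{\mathsf{cla}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\TW}{\mathcal{W}_{\le t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Forest}{\textnormal{\textsc{Forest}}}
\newcommand{\No}{\textnormal{\textsc{No}}}

\title{Backdoors to Acyclic and Bounded Treewidth SAT:\\
Faster Counting and Smaller Backdoor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong backdoor set of a CNF formula is a set of variables whose every
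instantiation leaves a formula from a tractable base class. Gaspers and
Szeider considered the base classes of formulas whose incidence graphs are
acyclic or, more generally, have treewidth at most $t$. If a strong backdoor
set of size $k$ exists, their fixed-parameter algorithms find one of size at
most $2^k$. Exact detection has recently been shown to be fixed-parameter
tractable for $t=1$, in doubly exponential time, and W[1]-hard for $t\ge2$.

We show that for fixed $t$ and formulas with a strong backdoor set of size $k$,
\begin{enumerate}
\item \#SAT can be solved deterministically in time $2^{O(k)}n^{O(1)}$,
  without the backdoor set being given,
\item for $t=1$, a strong backdoor set of size $O(k^2)$ can be found in time
  $2^{O(k^2)}n^{O(1)}$, and
\item for every $t$, a strong backdoor set of size $k^{O(\log k)}$ can be found
  by a fixed-parameter algorithm.
\end{enumerate}
Clauses may have any length. In this setting, the bounds preceding Result~1
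were at least doubly exponential in $k$, even for SAT and the acyclic base
class. Result~3 replaces the exponential size guarantee by a quasi-polynomial
one.
\end{abstract}

\section{Introduction}

Propositional satisfiability (SAT) and model counting (\#SAT) are hard in
general, but easy for formulas with a tree-like structure. Both are solvable in
polynomial time on the class $\TW$ of CNF formulas whose incidence graphs have
treewidth at most a constant $t$ \cite{FMR08,SS10}. For $t=1$ this is the class
\Forest{} of acyclic formulas. In this paper we ask how efficiently one can
handle formulas that are only a few variables away from these classes.

The backdoor sets of Williams \emph{et al.}~\cite{WGS03} make this distance
precise. A set $B$ of variables is a \emph{strong $\mathcal C$-backdoor set} of
$F$ if the reduced formula $F[\tau]$ lies in the \emph{base class} $\mathcal C$
for all truth assignments $\tau$ to $B$. Formulas with a strong
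\Forest-backdoor set of size one can already have arbitrarily large
treewidth~\cite{GS12}.

\subsection{\#SAT and Hidden Backdoor Sets}

With a strong $\TW$-backdoor set of size $k$ at hand, one can count the models
of $F$ in time $2^kn^{O(1)}$. The known bounds are much worse if the set merely
exists. Gaspers and Szeider showed that \#SAT is then still fixed-parameter
tractable (FPT), first for \Forest{}~\cite{GS12} and later for every
$t$~\cite{GS13}. Their algorithms find a backdoor set of size up to $2^k$, which
leaves up to $2^{2^k}$ formulas to be solved. For \Forest{}, Bilyk
\emph{et al.}~\cite{BMSS26} find a smallest strong backdoor set, but the search
itself has a factor $2^{2^{O(k)}}$ in its running time.

A single-exponential bound was obtained by Fomin \emph{et al.}~\cite{FLMRS15}
for SAT on formulas of bounded clause length. Lokshtanov
\emph{et al.}~\cite{LPR22} and Dreier \emph{et al.}~\cite{DGGSW26} extended the
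related detection of weak backdoor sets to formulas that exclude a biclique or
a signed semi-ladder.

Our first main result needs no restriction on the formula. We solve \#SAT in
time $2^{O(k)}n^{O(1)}$ whenever a strong $\TW$-backdoor set of size $k$ exists
(Theorem~\ref{thm:count}). Thus, not knowing the backdoor set costs only a
constant factor in the exponent.

\subsection{Strong Backdoor Sets}

Our counting algorithm does not produce a backdoor set. Table~\ref{tab:results}
lists what is known about finding one. Bilyk \emph{et al.}~\cite{BMSS26}
complement their algorithm with two lower bounds. Exact detection is W[1]-hard
for every $t\ge2$. For \Forest{}, it is impossible in time
$2^{2^{o(k)}}n^{O(1)}$ unless 3-SAT with $N$ variables can be solved in time
$2^{o(N/\log N)}$. Both results call for approximation, where the best
guarantee we know of is still the size $2^k$ from \cite{GS12,GS13}.

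\begin{table}[tb]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
\emph{Base Class} & \emph{Size Found} & \emph{Dependence on $k$} & \emph{Reference}\\
\midrule
\Forest & $2^k$ & FPT & \cite{GS12}\\
\Forest & $k$ & $2^{2^{O(k)}}$ & \cite{BMSS26}\\
\Forest & $O(k^2)$ & $2^{O(k^2)}$ & Theorem~\ref{thm:forest}\\
\midrule
$\TW$ & $2^k$ & FPT & \cite{GS13}\\
$\TW$, $t\ge2$ & $k$ & W[1]-hard & \cite{BMSS26}\\
$\TW$ & $k^{O(\log k)}$ & FPT & Theorem~\ref{thm:tw}\\
\bottomrule
\end{tabular}
\caption{Finding a strong backdoor set when one of size $k$ exists.}
\label{tab:results}
\end{table}

Our second main result finds a strong \Forest-backdoor set of size $O(k^2)$ in
time $2^{O(k^2)}n^{O(1)}$ (Theorem~\ref{thm:forest}). A quadratic loss in size
therefore avoids the doubly exponential cost of exact detection. Our third main
result is an FPT algorithm that finds a strong $\TW$-backdoor set of size
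$k^{O(\log k)}$ (Theorem~\ref{thm:tw}). All our improvements concern $k$; we do
not match the linear dependence on the formula length in \cite{BMSS26,FLMRS15}.

\section{Preliminaries}

\paragraph{Parameterized Complexity}
An algorithm is \emph{FPT} if it runs in time $f(k)n^{O(1)}$ for a computable
function $f$. The integer $t\ge1$ is fixed throughout. Hidden constants may
depend on $t$, but the exponent of $n$ in our running times does not. We write
$a^+=\max(a,0)$, and $w(X)=\sum_{x\in X}w(x)$ for a weight function $w$.

\paragraph{Formulas}
A CNF formula $F$ consists of a set $\var(F)$ of variables and an indexed
family $\cla(F)$ of clauses over these variables. No clause contains a
complementary pair of literals, and a variable need not occur in any clause. The
variables of a clause $c$ form the set $\var(c)$. Two clauses \emph{clash} on
$x$ if one contains $x$ and the other $\neg x$. The number of satisfying
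assignments to $\var(F)$ is $\#(F)$. The \emph{incidence graph} $\inc(F)$ has
vertex set $\var(F)\cup\cla(F)$ and joins each clause to its variables. Its
number of vertices is $n$.

We write $F-Q$ for $F$ without the clauses in $Q$, and $2^X$ for the set of
truth assignments to $X\subseteq\var(F)$. For $\tau\in2^X$, the formula
$F[\tau]$ has the variables $\var(F)\setminus X$ and arises by deleting
satisfied clauses and false literals. As in \cite{GS12,GS13}, the remaining
clauses keep their identity, so $\inc(F[\tau])$ is an induced subgraph of
$\inc(F)$. All our results use this convention. (Bilyk
\emph{et al.}~\cite{BMSS26} state theirs with equal clauses merged, and note
that their algorithm also works under the present convention.)

\paragraph{Graphs}
We denote treewidth by $\tw$, and the open and closed neighborhood of a vertex
set $S$ by $N(S)$ and $N[S]$. A graph $H$ has at most $\tw(H)\,|V(H)|$ edges. It
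is \emph{$d$-degenerate} if each nonempty subgraph has a vertex of degree at
most $d$. In that case, repeatedly removing such a vertex yields an orientation
with out-degrees at most $d$. We use two standard facts.

\begin{lemma}\label{lem:sep}
Let $H$ be a graph of treewidth less than $p$.
\begin{enumerate}
\item[(a)] Every $X\subseteq V(H)$ is contained in a set $X'$ of size at most
$2p|X|$ such that each component of $H-X'$ has at most $2p$ neighbors.
\item[(b)] For every $q\ge1$, one can delete at most $p|V(H)|/q$ vertices so that
each remaining component has at most $q$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Root a tree decomposition with bags of size at most $p$. For (a), mark for each
$x\in X$ a node whose bag contains $x$, close the marked set under lowest common
ancestors, and let $X'$ be the union of the at most $2|X|$ marked bags. Each
subtree of unmarked nodes is adjacent to at most two marked nodes. For (b), take
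a lowest node whose subtree contains more than $q$ vertices, delete its bag, set
the other vertices of the subtree aside, and repeat.
\end{proof}

\paragraph{Backdoors}
A \emph{BDS} of $F$ is a strong $\TW$-backdoor set, that is, a set
$B\subseteq\var(F)$ with $\tw(\inc(F[\tau]))\le t$ for all $\tau\in2^B$. Since
treewidth does not increase in subgraphs, we have the following.

\begin{observation}\label{obs:basic}
Let $X\subseteq\var(F)$ and $Q\subseteq\cla(F)$.
\begin{enumerate}
\item[(a)] If $B$ is a BDS of $F$, then $\tw(\inc(F)-N[B])\le t$, and
$B\setminus X$ is a BDS of $(F-Q)[\tau]$ for each $\tau\in2^X$.
\item[(b)] If $Y\subseteq\var(F)$ contains a BDS of $F[\tau]$ for each
$\tau\in2^X$, then $X\cup Y$ is a BDS of $F$.
\end{enumerate}
\end{observation}

\section{Background and Methods}

For fixed $w$, a tree decomposition of width at most $w$ can be found in linear
time if one exists~\cite{Bod96}. We rely on three further results.

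\begin{theorem}[\cite{FMR08,SS10}]\label{thm:dp}
Given a tree decomposition of $\inc(F)$ of width $w$, one can compute $\#(F)$ in
time $2^{O(w)}n^{O(1)}$.
\end{theorem}

\begin{theorem}[\cite{ALS91,Cou90,FFG02}]\label{thm:mso}
There is a computable function $g$ with the following property. Let $\psi(Y)$
be a formula of monadic second order logic (MSO) and $G$ a labeled graph of
treewidth at most $w$. In time $g(\psi,w)|V(G)|$ one can compute a labeled full
binary tree whose leaves include $V(G)$, and a deterministic bottom-up tree
automaton with at most $g(\psi,w)$ states, such that for each $Y\subseteq V(G)$
the automaton accepts the tree with the leaves in $Y$ marked iff
$G\models\psi(Y)$. A smallest such $Y$, if any, can be found within the same
time.
\end{theorem}

\begin{theorem}[\cite{BH98}]\label{thm:balanced}
For fixed $w$, every graph with $s\ge2$ vertices and treewidth at most $w$ has a
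rooted tree decomposition of width at most $3w+2$ and depth $O(\log s)$.
\end{theorem}

\noindent
Having treewidth at most $t$ is characterized by a computable finite set of
forbidden minors~\cite{Lag98} and is therefore expressible in MSO. So is the
property of being a BDS, when the edges of the incidence graph are labeled with
their signs~\cite{GS13}.

\medskip
We now outline the algorithms. Fomin \emph{et al.}~\cite{FLMS12} showed that,
once protrusions are reduced, every vertex set whose deletion leaves bounded
treewidth covers a constant fraction of the edges. In \cite{FLMRS15} this is
applied to $N[B]$ for a backdoor set $B$. Section~\ref{sec:locate} gives a
version of this principle that leaves the formula unchanged. Its proof analyzes
a local search by means of separators, in the style of \cite{MR10}. We then add
up the resulting weights as in the local ratio technique~\cite{BE85}.

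These weights point to clauses that contain backdoor variables. If clauses are
short, one can guess such a variable. For long clauses we use a trade-off.
Clauses with \emph{few} backdoor variables survive a random assignment to $B$
with good probability. Hence they are sparsely connected to the variables
outside $B$, and the variables of $B$ stand out by their frequency. A clause
with \emph{many} backdoor variables can be removed by inclusion/exclusion
branching (see \cite{NRD14}), and this is cheap, because falsifying the clause
assigns many variables of $B$ at once. Section~\ref{sec:count} balances the two
cases.

To find backdoor sets, we follow Gaspers and Szeider~\cite{GS12,GS13} in
branching on a small set of variables that meets every small BDS. Like Bilyk
\emph{et al.}~\cite{BMSS26}, we treat all formulas $F[\tau]$, for the
assignments $\tau$ to the variables chosen so far, simultaneously. Solving these
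up to $2^k$ formulas separately is what causes an exponential size. For
\Forest{} we reduce them to a single submodular covering problem, which we solve
greedily~\cite{Wol82}. It is expressed by cyclomatic numbers, which also appear
in \cite{BMSS26}. For general $t$ we reduce them to constraint systems of
bounded treewidth on at most $k$ shared unknowns, and establish local
consistency~\cite{DKV02}. Only $O(\log k)$ rounds of the associated pebble game
are needed, and this bounds the number of values used. A related finiteness
argument for bounded tree-depth appears in \cite{Ros08}.

\section{Locating Backdoor Variables}
\label{sec:locate}

Let $G=(V,E)=\inc(F)$. A \emph{distribution} is a nonnegative rational weight
function $\pi$ on $V$ with $\pi(V)=1$.

\begin{lemma}\label{lem:distribution}
There are constants $\alpha\in(0,1]$ and $\gamma$, depending only on $t$, and a
polynomial-time algorithm that, given $F$ and an integer $K\ge1$, finds either a
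set $Y$ of at most $\gamma K$ vertices with $\tw(G-Y)\le t$, or a distribution
$\pi$ such that $\pi(N[B])\ge\alpha$ for every BDS $B$ of size at most $K$.
\end{lemma}
\begin{proof}
Let
\[
r=2t+2,\quad p=(t+1)r,\quad q=20pr,\quad \delta=\frac1{16pr},\quad
\gamma=\frac{r^2}{\delta},\quad \alpha=\frac{\delta}{r}.
\]
Call $Y\subseteq V$ a \emph{frame} if each component of $G-Y$ has treewidth at
most $t$ and at most $r$ neighbors. The \emph{torso} $T$ of a frame $Y$ arises
from $G[Y]$ by turning $N(D)$ into a clique for each component $D$ of $G-Y$. For
$S\subseteq Y$, let $R_S$ be the union of $S$ and all components of $G-Y$
adjacent to $S$. Then $N(R_S)=N_T(S)$. Call $S$ \emph{small} if it is connected
in $T$ and consists of at most $q$ vertices, each of degree at most $q$ in $T$.
An \emph{improvement} is a frame $(Y\setminus S)\cup S'$ where $S$ is small,
$S'\subseteq R_S$, and $|S'|<|S|$.

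Start with the frame $V$ and make improvements as long as possible. This takes
polynomial time. Indeed, there are $O(n)$ small sets, which are easily listed.
The set $(Y\setminus S)\cup S'$ is a frame iff each component of $G[R_S]-S'$ has
treewidth at most $t$ and at most $r$ neighbors in $G$. This is an MSO property
of $S'$ in the graph $G[N[R_S]]$ with $R_S$ labeled. That graph has treewidth at
most $t+q+q^2$, so Theorem~\ref{thm:mso} applies.

Let $Y$ be the final frame and $M=|Y|+|E(T)|$. If $M\le\gamma K$, return $Y$.
Otherwise, choose sets $D_e$ and $W_e$ for each edge $e=uv$ of $T$. If $e\in E$,
let $D_e=\emptyset$ and $W_e=\{u,v\}$. If not, let $D_e$ be a component of $G-Y$
adjacent to $u$ and $v$, and let $W_e=N(D_e)$. Put
$w(v)=1+|\{e:v\in W_e\}|$ for $v\in Y$ and $w(v)=0$ elsewhere. Return
$\pi=w/w(V)$.

Let $B$ be a BDS of size at most $K$ and $U=N[B]$, so that $\tw(G-U)\le t$. As
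$w(V)\le rM$, it suffices to show $w(U)\ge\delta M$. We assume $w(U)<\delta M$
and construct an improvement. Note that $r^2K<\delta M$.

Let $X_0$ consist of $N_T[U\cap Y]$ and the neighbors of all components of $G-Y$
that meet $B$. Since $w(v)\ge1+\deg_T(v)$ on $Y$, we have
$|X_0|\le w(U)+rK\le2\delta M$. If a component $D$ of $G-Y$ meets $U$, then
$N[D]$ meets $B$. Consequently,
\begin{equation}\label{eq:dirty}
\text{if $N[D]$ meets $U$, then $N(D)$ meets $U$ or $D$ meets $B$, and so
$N(D)\subseteq X_0$.}
\end{equation}
Call an edge $e$ of $T$ \emph{clean} if $D_e\cup W_e$ avoids $U$. By
\eqref{eq:dirty}, at most $w(U)+r^2K\le2\delta M$ edges are not clean, and their
ends lie in $X_0$.

The clean edges form a graph on $Y\setminus U$ of treewidth less than $p$. To
see this, take a tree decomposition of $G-U$ of width at most $t$. In each bag,
replace every vertex of a component $D$ with $N[D]\cap U=\emptyset$ by the set
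$N(D)$, and drop all other vertices outside $Y$. The new bags have size at most
$p$ and cover the clean edges. The bags containing a vertex $y$ still form a
subtree, because $y$ and the replaced components adjacent to it form a connected
subgraph of $G-U$. It follows that $\tw(T-X_0)<p$ and that
$M\le|Y|+(p-1)|Y|+2\delta M$, whence $M\le2p|Y|$.

Obtain $X$ from $X_0$ by adding the vertices of degree more than $q$ in $T$ and
the vertices that Lemma~\ref{lem:sep}(b) deletes from $T-X_0$. Every component
of $T-X$ is small, and
\[
|X|\le2\delta M+\frac{2M}q+\frac{p|Y|}q
   \le\Bigl(4p\delta+\frac{5p}q\Bigr)|Y|=\frac{|Y|}{2r}.
\]
The sets $R_S$, for the components $S$ of $T-X$, are pairwise disjoint and avoid
$X$. They avoid $U$ by \eqref{eq:dirty} and because $U\cap Y\subseteq X_0$.
Also, $N(R_S)=N_T(S)\subseteq X\setminus U$ by the definition of $X_0$.

Apply Lemma~\ref{lem:sep}(a) to $X\setminus U$ in $G-U$. This gives
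$X'\supseteq X\setminus U$ with $|X'\setminus X|\le(r-1)|X|$ such that the
components of $G-U-X'$ have at most $r$ neighbors in $G-U$. Each component of
$G[R_S]-X'$ is one of these and has no neighbor in $U$. Hence
$(Y\setminus S)\cup(X'\cap R_S)$ is a frame for every component $S$ of $T-X$.
Finally,
\[
\sum_S|X'\cap R_S|\le(r-1)|X|<|Y|-|X|=\sum_S|S|,
\]
so one of these frames is an improvement, a contradiction.
\end{proof}

A distribution may be concentrated on a few clauses, and we need weights that
are spread out. An \emph{$L$-load} is a nonnegative weight function $\ell$ on
$V$ with $\ell(V)=L$ and $\ell(c)\le2$ for every clause $c$.

\begin{lemma}\label{lem:load}
Given $F$ and positive integers $K$ and $L$, each of the following can be found
in time polynomial in $n+K+L$:
\begin{enumerate}
\item[(a)] either a set $A$ of at most $L$ clauses such that $G-A$ is
$4t$-degenerate, or an $L$-load $\ell$ with $\ell(N[B])\ge L/2$ for every BDS $B$;
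\item[(b)] either a set $Z$ of at most $L+\gamma K$ vertices with
$\tw(G-Z)\le t$, or an $L$-load $\ell$ with $\ell(N[B])\ge\alpha L$ for every
BDS $B$ of size at most $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\ell=0$ and perform up to $L$ rounds. In each round, let $A$ be the
set of clauses $c$ with $\ell(c)\ge1$. Then $|A|\le L$, and every BDS of $F$ is
a BDS of $F-A$. We either stop or add to $\ell$ a distribution that vanishes on
$A$. If we never stop, the result is an $L$-load.

For (b), apply Lemma~\ref{lem:distribution} to $F-A$. If it returns $Y$, stop
with $Z=A\cup Y$. Otherwise add the distribution it returns.

For (a), stop if $G-A$ is $4t$-degenerate. Otherwise find a nonempty subgraph
$H$ of $G-A$ of minimum degree more than $4t$, and add the distribution that
gives each clause $c$ of $H$ the weight $\deg_H(c)/|E(H)|$. For a BDS $B$, the
edges of $H$ at clauses outside $N[B]$ belong to $G-N[B]$. Their number is thus
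at most $t|V(H)|\le|E(H)|/2$, so $N[B]$ receives weight at least $1/2$.
\end{proof}

We will turn loads into weights on the variables. Let
\[
h=\lceil32t/\alpha\rceil .
\]
Given nonnegative weights $f$ on $\var(F)$, list the variables by nonincreasing
weight. Let $X_i(f)$ be the set of the first $(h+1)i$ variables, or of all
variables if there are fewer. We say that $f$ \emph{exposes} $B$ if
$|X_i(f)\cap B|\ge i$ for some $i\ge1$.

\begin{lemma}\label{lem:expose}
Let $B\subseteq\var(F)$. If $f(Y)<h\,f(B)$ for every
$Y\subseteq\var(F)\setminus B$ with $|Y|\le h|B|$, then $f$ exposes $B$.
\end{lemma}
\begin{proof}
Otherwise, for each $i\le|B|$, the $i$th variable of $B$ in the list is preceded
by at least $hi$ variables outside $B$. Let $Y$ consist of the first $h|B|$
variables outside $B$, and cut $Y$ into consecutive blocks of size $h$. The
$i$th block precedes the $i$th variable of $B$. Hence $f(Y)\ge h\,f(B)$.
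\end{proof}

The next lemma bounds the frequency of variables outside a BDS.

\begin{lemma}\label{lem:average}
Let $B$ be a BDS, let $Y\subseteq\var(F)\setminus B$, and let $Q$ be a set of
clauses with at most $d$ variables from $B$ each. Every load $\ell$ satisfies
\[
\sum_{c\in Q}\ell(c)\,|\var(c)\cap Y|\le t\,\ell(Q)+2^{d+1}t|Y|.
\]
\end{lemma}
\begin{proof}
For $\tau\in2^B$, let $Q_\tau$ be the set of clauses in $Q$ that have more than
$t$ variables in $Y$ and are not satisfied by $\tau$. The graph
$G[Q_\tau\cup Y]$ is a subgraph of $\inc(F[\tau])$ and so has at most
$t(|Q_\tau|+|Y|)$ edges. Thus $\sum_{c\in Q_\tau}(|\var(c)\cap Y|-t)\le t|Y|$. A
uniformly random $\tau$ leaves each clause of $Q$ unsatisfied with probability
at least $2^{-d}$. Taking expectations gives
$\sum_{c\in Q}(|\var(c)\cap Y|-t)^+\le2^dt|Y|$. The claim follows since
$\ell(c)\le2$.
\end{proof}

As a first consequence we obtain a quantitative form of the case distinction in
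\cite{GS12,GS13}, to be used in Sections~\ref{sec:forest} and~\ref{sec:tw}.

\begin{lemma}\label{lem:dichotomy}
Given $F$ and $k\ge1$, one can find in time $2^{O(k)}n^{O(1)}$ either a set $Z$
of $O(k2^k)$ vertices with $\tw(G-Z)\le t$, or a set $S$ of $O(k)$ variables
that meets every BDS of size at most $k$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:load}(b) with $K=hk$ and $L=2^kK$. If it returns $Z$, we
are done. Otherwise put $f(x)=\ell(N[x])$, and let $B$ be a BDS of size at most
$k$. Then $h\,f(B)\ge h\alpha L\ge32tL$. For a set $Y$ of at most $K$ variables
outside $B$, Lemma~\ref{lem:average} with $Q=\cla(F)$ and $d=k$ gives
$f(Y)\le tL+2^{k+1}tK=3tL$. So $f$ exposes $B$, and we can take $S=X_k(f)$.
\end{proof}

\section{Counting Models}
\label{sec:count}

In this section we count the models of a formula that has a BDS of size at most
$k_0$. We may assume $1\le k_0\le n$. The number
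\[
K=hk_0
\]
stays fixed during the recursion. The algorithm solves \emph{tasks}
$(F,k,d,Q,P)$, where $0\le k\le k_0$ and $d\ge0$ are integers,
$P\subseteq Q\subseteq\cla(F)$,
\[
|Q|\le2^dK,\qquad\text{and}\qquad\inc(F-Q)\text{ is $4t$-degenerate.}
\]
We call $Q$ the \emph{pool} and the clauses in $P$ \emph{pending}. A set $B$
\emph{fits} the task if it is a BDS of $F$ of size at most $k$ and every clause
in $Q\setminus P$ has fewer than $d$ variables from $B$. The algorithm returns
$\#(F)$ or \No{}, and it may return \No{} only if no set fits. Whenever clauses
disappear from the formula, they are tacitly removed from $Q$ and $P$ as well.

To \emph{branch on} a weight function $f$ means the following. For
$i=1,\dots,k$, solve the tasks $(F[\tau],k-i,d,Q,P)$ for all
$\tau\in2^{X_i(f)}$. If for some $i$ all answers are numbers, return their sum.
Otherwise return \No{}.

Fix an orientation of $\inc(F-Q)$ with out-degrees at most $4t$, and write
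$c\to x$ for its arcs from clauses to variables. For a load $\ell$ and a
variable $x$, let
\[
f_\ell(x)=\ell(x)+\sum_{c\,:\,c\to x}\ell(c),\qquad
f^*_\ell(x)=f_\ell(x)+\sum_{c\in Q\,:\,x\in\var(c)}\ell(c).
\]
A task is handled by the first of the following rules that applies.

\begin{myrule}[Small Pool]\label{rule:small}
If $d=0$, apply Lemma~\ref{lem:load}(b) with $L=\lceil6/\alpha\rceil K$. If it
returns a set $Z$, add $Z$ to all bags of a tree decomposition of $\inc(F)-Z$ of
width at most $t$, and compute $\#(F)$ by Theorem~\ref{thm:dp}. If it returns a
load $\ell$, branch on $f_\ell$.
\end{myrule}

\begin{myrule}[Pending Clause]\label{rule:pending}
If there is a clause $c\in P$, let $\rho$ be the assignment to $\var(c)$ that
falsifies $c$. If $d\le k$, solve the task $((F-c)[\rho],k-d,d,Q,P)$.
\begin{itemize}
\item If this yields a number $a$, solve $(F-c,k,d,Q,P)$. Return $b-a$ if the
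answer is a number $b$, and \No{} otherwise.
\item If it yields \No{}, or if $d>k$, return the answer to
$(F,k,d,Q,P\setminus\{c\})$.
\end{itemize}
\end{myrule}

\begin{myrule}[Halving the Pool]\label{rule:halve}
Apply Lemma~\ref{lem:load}(a) with $L=2^{d-1}K$. If it returns a set $A$, return
the answer to $(F,k,d-1,A,A)$. If it returns a load $\ell$, branch on
$f^*_\ell$.
\end{myrule}

All tuples created by the rules are tasks. With $n$ referring to the input
formula, each recursive call decreases $k+(n+1)d+|P|$, so the recursion
terminates.

\begin{lemma}\label{lem:sound}
Rules \ref{rule:small}--\ref{rule:halve} are sound: any number returned is
$\#(F)$, and a number is returned whenever some set fits the task.
\end{lemma}
\begin{proof}
We use induction on the recursion. The first claim follows from the identities
\[
\#(F)=\sum_{\tau\in2^X}\#(F[\tau])\qquad\text{and}\qquad
\#(F)=\#(F-c)-\#((F-c)[\rho]).
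\]
For the second claim, let $B$ fit the task. If $|X_i(f)\cap B|\ge i\ge1$, then
$i\le k$ and $B\setminus X_i(f)$ fits all tasks created for this $i$. So
branching on a function that exposes $B$ returns a number.

A clause in $N(B)\setminus Q$ that sends no arc to $B$ receives an arc from $B$.
There are at most $4tk$ such clauses, and their total load is at most
$8tk\le K/4$. Hence every $L$-load $\ell$ satisfies
\begin{equation}\label{eq:mass}
f^*_\ell(B)\ge\ell(N[B])-K/4\qquad\text{and}\qquad
f_\ell(B)\ge\ell(N[B])-K/4-2|Q|.
\end{equation}
The bound on the out-degrees gives
\begin{equation}\label{eq:total}
f_\ell(\var(F))\le4t\,(L-\ell(Q)).
\end{equation}

\emph{Rule~\ref{rule:small}.} Only the case of a load needs an argument. Here
$|Q|\le K$ and $\alpha L\ge6K$, so \eqref{eq:mass} gives
$f_\ell(B)\ge\alpha L-3K\ge\alpha L/2$. Thus $h\,f_\ell(B)\ge16tL$. By
\eqref{eq:total} and Lemma~\ref{lem:expose}, $f_\ell$ exposes $B$.

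\emph{Rule~\ref{rule:pending}.} If the first call yields a number, then so does
the second, since $B$ fits $(F-c,k,d,Q,P)$. If $c$ has at least $d$ variables
from $B$, then $d\le k$ and $B\setminus\var(c)$ fits the first call, so we are
in this case. In the other case, therefore, $c$ has fewer than $d$ variables
from $B$, and $B$ fits $(F,k,d,Q,P\setminus\{c\})$.

\emph{Rule~\ref{rule:halve}.} If a set $A$ is found, then $B$ fits the new task,
because its whole pool is pending. Suppose a load is found. As $L\ge K$,
\eqref{eq:mass} gives $f^*_\ell(B)\ge L/4$, so $h\,f^*_\ell(B)\ge8tL$. Since
$P=\emptyset$, each clause of $Q$ has at most $d-1$ variables from $B$. For a
set $Y$ of at most $h|B|\le K$ variables outside $B$, \eqref{eq:total} and
Lemma~\ref{lem:average} give
\[
f^*_\ell(Y)\le4t\,(L-\ell(Q))+t\,\ell(Q)+2^dtK\le6tL .
\]
By Lemma~\ref{lem:expose}, $f^*_\ell$ exposes $B$.
\end{proof}

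\begin{lemma}\label{lem:leaves}
The recursion tree of a task has $2^{O(k_0)}$ leaves.
\end{lemma}
\begin{proof}
Let $C=2^{h+2}$, and assign to each task the measure
\[
\mu=4^{-d}|P|+\sum_{j=0}^{d-1}2^{-j}K\ \le\ 2K .
\]
We show by induction that there are at most $C^ke^\mu$ leaves. This holds for a
task without recursive calls. Branching on a weight function does not increase
$\mu$, and so leads to at most
\[
\sum_{i=1}^k2^{(h+1)i}\,C^{k-i}e^\mu=C^ke^\mu\sum_{i=1}^k2^{-i}\le C^ke^\mu
\]
leaves. In Rule~\ref{rule:pending}, the measure drops by at least $4^{-d}$ in
each of the at most two calls. Since $1+C^{-d}\le1+4^{-d}\le e^{4^{-d}}$, the
number of leaves is at most
\[
(C^{k-d}+C^k)\,e^{\mu-4^{-d}}\le C^ke^\mu .
\]
When Rule~\ref{rule:halve} replaces the pool, the term $2^{-(d-1)}K$ of $\mu$ is
replaced by $4^{-(d-1)}|A|$, which is no larger. This completes the induction,
and $C^ke^\mu\le(Ce^{2h})^{k_0}$.
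\end{proof}

\begin{theorem}\label{thm:count}
For every fixed $t\ge1$ there is a deterministic algorithm that, given a CNF
formula $F$ and an integer $k\ge1$, runs in time $2^{O(k)}n^{O(1)}$ and either
computes $\#(F)$ or concludes that $F$ has no strong $\TW$-backdoor set of size
at most $k$.
\end{theorem}
\begin{proof}
Let $k_0=k$, and let $d\ge0$ be least with $|\cla(F)|\le2^dK$. Solve the task
$(F,k,d,\cla(F),\cla(F))$. Every BDS of size at most $k$ fits it, so the answer
is correct by Lemma~\ref{lem:sound}. The recursion tree has polynomial depth
and, by Lemma~\ref{lem:leaves}, $2^{O(k)}$ leaves. Lemma~\ref{lem:load} is
always invoked with $L=O(n)$. Thus the work at a node is polynomial, except for
the use of Theorem~\ref{thm:dp} with a decomposition of width $O(k)$.
\end{proof}

\section{Strong \Forest-Backdoor Sets}
\label{sec:forest}

In this section $t=1$. Following \cite{GS12}, a variable $x$ \emph{kills} a
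cycle of $G=\inc(F)$ if $x$ lies on the cycle or two clauses of the cycle clash
on $x$. Every cycle is killed by some variable of any BDS $B$. Indeed, otherwise
we could assign the variables of $B$ so as to falsify all their occurrences in
the clauses of the cycle, and the cycle would remain.

The \emph{cyclomatic number} $\cyc(H)$ of a graph $H$ is $|E(H)|-|V(H)|$ plus
the number of components. It is the least number of edges whose deletion leaves
a forest. A \emph{deficit} is a function $\varphi$ from sets of variables to
nonnegative integers such that, for each variable $x$, the gain
$\varphi(Y)-\varphi(Y\cup\{x\})$ is nonnegative and does not increase as $Y$
grows. Sums of deficits are deficits. The function $Y\mapsto\cyc(H-Y)$ is a
deficit: the gain of a vertex $x$ of $H-Y$ is $\sum_D(|N(x)\cap D|-1)^+$, summed
over the components $D$ of $H-Y-x$, and deleting further vertices cannot
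increase this sum.

\begin{lemma}\label{lem:deficit}
Given $F$ and $k\ge1$, one can compute in time $2^{O(k)}n^{O(1)}$ a set $S$ of
$2^{O(k)}$ variables, and either conclude that $S$ meets every BDS of size at
most $k$, or obtain a deficit $\varphi$ such that
\begin{enumerate}
\item[(i)] $\varphi(\emptyset)\le2^{O(k)}$, and $\varphi$ can be evaluated in
time $2^{O(k)}n^{O(1)}$,
\item[(ii)] $\varphi(B)=0$ for every BDS $B$ of size at most $k$ that avoids $S$,
and
\item[(iii)] every set $Y$ with $\varphi(Y)=0$ is a BDS.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dichotomy}, we are either done or have a set $Z_0$ of
$O(k2^k)$ vertices such that $T=G-Z_0$ is a forest.

\emph{Cycles through one vertex of $Z_0$.} We begin with a flower argument, as
used for feedback vertex sets (see \cite{Tho10}). For $z\in Z_0$, consider the
paths in $T$ between two distinct neighbors of $z$. Root $T$, repeatedly select
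such a path whose top vertex is deepest, and discard all paths through that
vertex. The selected paths are disjoint, and their top vertices meet all the
paths considered.

Suppose that for some $z$ we obtain $2k+1$ disjoint paths, and let $B$ be a BDS
of size at most $k$ that avoids $Z_0$. At least $k+1$ of the paths avoid $B$.
Each of these forms a cycle with $z$, and a variable of $B$ that kills this
cycle has a neighbor on the path. So some variable of $B$ is adjacent to two of
the paths and lies on neither. As $T$ is a forest, it contains at most one such
vertex for each pair of paths. The $O(k^2)$ variables of this kind, together
with the variables in $Z_0$, form a set $S$ that meets every BDS of size at most
$k$, and we are done.

Otherwise, add the top vertices of all selected paths to $Z_0$. We obtain a set
$Z$ of size $2^{O(k)}$ such that
\begin{equation}\label{eq:one}
\text{each component of $G-Z$ is a tree in which each $z\in Z$ has at most one
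neighbor.}
\end{equation}
For $z\in Z\setminus Z_0$ this holds because $T$ is a forest.

\emph{The set $S$.} Call a pair of distinct vertices of $Z$ \emph{heavy} if at
least $k+2$ components of $G-Z$ are adjacent to both, and \emph{light}
otherwise. Call a component \emph{essential} if it is adjacent to both vertices
of some light pair. There are at most $(k+1)|Z|^2$ essential components. Let $H$
be the subgraph of $G$ induced by these components and $Z$. Deleting the edges
at $Z$ turns $H$ into a forest, so by \eqref{eq:one},
\[
\cyc(H)\le|Z|^2+(k+1)|Z|^3\le2^{O(k)} .
\]
Let $H^\circ$ be the largest subgraph of $H$ in which all degrees are at least
two. Let $W$ consist of $Z$ and the vertices of degree at least three in
$H^\circ$, of which there are at most $2\cyc(H)$. Let $S$ consist of the
variables in $W$ and the variables of $H$ with at least two neighbors in $W$. If
$a$ vertices of $H-W$ have at least two neighbors in $W$, then $H$ has a
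subgraph with $|W|+a$ vertices and $2a$ edges, so $a\le|W|+\cyc(H)$. Hence
$|S|\le2^{O(k)}$.

\emph{Heavy pairs.} Let $B$ be any BDS of size at most $k$ that avoids $S$. In
particular, $B$ avoids $Z$. We claim that
\begin{equation}\label{eq:heavy}
\text{a pair in $Z$ is heavy iff it consists of two clauses that clash on a
variable of $B$.}
\end{equation}
If $\{z,z'\}$ is heavy, then two of the components adjacent to both vertices
avoid $B$. Together with $z$ and $z'$ they contain a cycle. A variable of $B$
that kills this cycle lies in a third component, so its only possible neighbors
on the cycle are $z$ and $z'$, and these clash on it. Conversely, a variable
outside $Z$ that is adjacent to both vertices of a light pair lies in an
essential component, and thus in $S$. This proves \eqref{eq:heavy}.

Let $\Gamma$ be the graph on $Z$ whose edges are the heavy pairs. By
\eqref{eq:heavy}, a subset of $Z$ is independent in $\Gamma$ iff it is contained
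in $\inc(F[\tau])$ for some $\tau\in2^B$. So $\Gamma$ has at most $2^k$ maximal
independent sets. The maximal independent sets of a graph can be listed with
polynomial delay~\cite{TIAS77}. If more than $2^k$ appear, then no such $B$
exists and we are done.

\emph{The deficit.} For each maximal independent set $I$ of $\Gamma$, let
$H_I=H-(Z\setminus I)$. Let $u(Y)$ be the number of heavy pairs that are not
pairs of clauses clashing on a variable of $Y$. Define
\[
\varphi(Y)=u(Y)+\sum_I\cyc(H_I-Y).
\]
This is a deficit, and it satisfies (i).

For (ii), we have $u(B)=0$ by \eqref{eq:heavy}. Suppose $H_I-B$ has a cycle.
Then two clauses $c,c'$ of the cycle clash on some $x\in B$. If $x\in V(H)$,
then $H^\circ$ contains the cycle and the path $cxc'$. So $c,c'\in W$ and
$x\in S$, a contradiction. If $x\notin V(H)$, then all neighbors of $x$ in $H$
lie in $Z$. So $c,c'\in I$, although they form a heavy pair by
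\eqref{eq:heavy}. Hence $\varphi(B)=0$.

For (iii), let $\varphi(Y)=0$ and $\tau\in2^Y$. Since $u(Y)=0$, the vertices of
$Z$ that remain in $\inc(F[\tau])$ lie in a maximal independent set $I$ of
$\Gamma$. Suppose $\inc(F[\tau])$ has a cycle. By \eqref{eq:one}, each component
of $G-Z$ that it meets is adjacent to two distinct vertices of $I$, and is
therefore essential. Thus the cycle lies in the forest $H_I-Y$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:forest}
There is an algorithm that, given a CNF formula $F$ and an integer $k\ge1$, runs
in time $2^{O(k^2)}n^{O(1)}$ and either finds a strong \Forest-backdoor set of
size $O(k^2)$ or concludes that $F$ has none of size at most $k$.
\end{theorem}
\begin{proof}
We explore a search tree whose nodes are sets $X$ of at most $k$ variables,
starting with $X=\emptyset$. At a node $X$, apply Lemma~\ref{lem:deficit} to
$F[\tau]$ and $k$ for every $\tau\in2^X$. Let $S_X$ be the union of the sets $S$
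obtained. If $|X|<k$, the children of $X$ are the sets $X\cup\{x\}$ with
$x\in S_X$. The tree has $2^{O(k^2)}$ nodes.

If the lemma yields a deficit for every $\tau\in2^X$, let $\Phi$ be their sum.
Starting from $Y=\emptyset$, repeatedly add a variable of maximum gain, for at
most $1+k\ln(1+\Phi(\emptyset))=O(k^2)$ steps. If $\Phi(Y)=0$ is reached, output
$X\cup Y$, which is a BDS by (iii) and Observation~\ref{obs:basic}(b). If this
happens at no node, answer that there is no BDS of size at most $k$.

Suppose $B$ is a BDS of size at most $k$, and let $X$ be a deepest node with
$X\subseteq B$. Then $B\setminus X$ avoids $S_X$ and is a BDS of every
$F[\tau]$, $\tau\in2^X$. So $\Phi$ is defined and $\Phi(B\setminus X)=0$. As
gains do not increase, every $Y$ satisfies
\[
\Phi(Y)=\Phi(Y)-\Phi(Y\cup(B\setminus X))
\le\sum_{x\in B\setminus X}\bigl(\Phi(Y)-\Phi(Y\cup\{x\})\bigr).
\]
Each greedy step therefore multiplies $\Phi(Y)$ by at most $1-1/k$, and this
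integer reaches zero within the allowed number of steps.
\end{proof}

\section{Strong $\TW$-Backdoor Sets}
\label{sec:tw}

We return to an arbitrary fixed $t$. Lemma~\ref{lem:dichotomy} will leave us
with several formulas of bounded treewidth that have a common BDS. We first
describe the BDSs of size $s\ge2$ of one such formula by constraints.

A \emph{system} has unknowns $1,\dots,s$, which take values in $\var(F)$, and a
set of constraints. Each constraint is an explicitly listed relation on at most
four unknowns, its \emph{scope}. A system is \emph{narrow} if the graph that
joins any two unknowns sharing a scope has treewidth at most~$3$.

\begin{lemma}\label{lem:systems}
Given $s\ge2$ and a formula $F$ with $\tw(\inc(F))\le w$, one can compute, in
FPT time with parameter $s+w$, a list of narrow systems whose length is bounded
by a function of $s+w$, such that
\begin{enumerate}
\item[(i)] for every solution $(a_1,\dots,a_s)$ of a listed system,
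$\{a_1,\dots,a_s\}$ is a BDS of $F$, and
\item[(ii)] every tuple of $s$ distinct variables that form a BDS of $F$ solves
a listed system.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the tree $T$ and the automaton of Theorem~\ref{thm:mso} for the property of
being a BDS. A \emph{profile} is a full binary tree $\sigma$, with left and
right children distinguished, whose leaves are $1,\dots,s$, together with a
state $q(u)$ for each node $u$. We list one system per profile.

For a node $u$ of $\sigma$, let $\lambda(u)$ be the leftmost leaf in its
subtree. Put $I(u)=\{u\}$ for a leaf, and $I(u)=\{\lambda(u'),\lambda(u'')\}$ if
$u$ has the left child $u'$ and the right child $u''$. Given values
$a_1,\dots,a_s$, let $\pos(u)$ be the lowest common ancestor in $T$ of the
leaves $a_i$ with $i\in I(u)$. The constraints are as follows.
\begin{itemize}
\item For each leaf $i$ of $\sigma$: the automaton takes the state $q(i)$ at the
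leaf $a_i$ when this leaf is marked.
\item For each inner node $u$ with children $u',u''$: the nodes $\pos(u')$ and
$\pos(u'')$ lie in the left and the right subtree of $\pos(u)$, respectively.
Moreover, if the automaton is given the states $q(u')$ and $q(u'')$ at these two
nodes, and no leaf outside their subtrees is marked, then it takes the state
$q(u)$ at $\pos(u)$.
\item For the root $u$: if the automaton is given the state $q(u)$ at $\pos(u)$,
and no leaf outside that subtree is marked, then it accepts.
\end{itemize}
The constraint of an inner node $u$ has the scope $J(u)=I(u')\cup I(u'')$, which
contains $I(u)$ and has at most four elements. Every other scope lies in some
$J(u)$. We have $i\in J(u)$ iff $i=\lambda(v)$ for a child or grandchild $v$ of
$u$. The nodes $v$ with $\lambda(v)=i$ form a path going up from the leaf $i$,
so the nodes $u$ with $i\in J(u)$ form a path as well. Hence the sets $J(u)$ are
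the bags of a tree decomposition, and the system is narrow.

In a solution, the conditions on left and right subtrees imply that $a_i$ lies
in the subtree of $\pos(u)$ iff $i$ lies in the subtree of $u$. Mark the leaves
$a_1,\dots,a_s$. By induction from the leaves of $\sigma$, the automaton takes
the state $q(u)$ at $\pos(u)$ for every $u$, and so it accepts. This proves (i).

For (ii), let $\sigma$ be the tree formed by the $s$ given leaves of $T$ and
their pairwise lowest common ancestors, and read the states off the accepting
run. Then $\pos(u)$ is the node of $T$ from which $u$ was obtained, and all
constraints hold.
\end{proof}

In the next lemma, the size of $Y$ does not depend on the number of systems.

\begin{lemma}\label{lem:values}
Given narrow systems $\Sigma_1,\dots,\Sigma_m$ with the same $s\ge2$ unknowns
and the same set of values, one can, in FPT time with parameter $s$, either
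conclude that they have no common solution, or find a set $Y$ of
$s^{O(\log s)}$ values such that each $\Sigma_j$ has a solution with all values
in $Y$.
\end{lemma}
\begin{proof}
Let $\cP$ be the largest family of partial maps from unknowns to values, each
defined on at most $12$ unknowns, with the following properties.
\begin{itemize}
\item Each member satisfies all constraints of $\Sigma_1,\dots,\Sigma_m$ whose
scope lies in its domain.
\item The family is closed under restriction.
\item Each member defined on fewer than $12$ unknowns extends, within the
family, to any further unknown.
\end{itemize}
We compute $\cP$ in polynomial time by starting with all maps on at most $12$
unknowns and deleting violators until none is left. The restrictions of a common
solution would have all three properties. So if $\cP$ is empty, there is no
common solution.

Otherwise $\cP$ contains the empty map. For each $a\in\cP$ and each set $J$ of
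at most $12$ unknowns, fix a map $\ext(a,J)\in\cP$ with domain $J$ that agrees
with $a$ wherever both are defined. Such a map is obtained by restricting and
then extending $a$. This one choice is used for all systems. Let $\cP_0$ consist
of the empty map, and let
\[
\cP_{i+1}=\{\ext(a,J): a\in\cP_i,\ |J|\le12\},
\qquad\text{so that}\qquad|\cP_i|\le(s+1)^{12i}.
\]
By Theorem~\ref{thm:balanced}, there is a number $D=O(\log s)$ such that the
graph of each $\Sigma_j$ has a rooted tree decomposition with at most $D$ levels
and bags of size at most $12$. Let $Y$ be the set of values taken by the maps in
$\cP_1\cup\dots\cup\cP_D$. Then $|Y|\le12D(s+1)^{12D}=s^{O(\log s)}$.

Consider the decomposition for $\Sigma_j$. Give its root, with bag $J$, the map
$\ext(\emptyset,J)$. Give every other node, with bag $J$, the map $\ext(a,J)$,
where $a$ is the map of its parent. All values used lie in $Y$. The bags
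containing an unknown form a subtree, so the maps combine into one assignment to
all unknowns. Each scope of $\Sigma_j$ is a clique of its graph and thus lies in
a bag. Hence this assignment solves $\Sigma_j$.
\end{proof}

\begin{theorem}\label{thm:tw}
For every fixed $t\ge1$ there is an FPT algorithm that, given a CNF formula $F$
and an integer parameter $k\ge2$, either finds a strong $\TW$-backdoor set of
size $k^{O(\log k)}$ or concludes that $F$ has none of size at most $k$.
\end{theorem}
\begin{proof}
Again we explore a search tree of sets $X$ of at most $k$ variables, starting
with $X=\emptyset$. At a node $X$, apply Lemma~\ref{lem:dichotomy} to $F[\tau]$
and $k$ for each $\tau\in2^X$. If some application returns a set $S$ of
variables, fix one such $S$ and, provided $|X|<k$, continue with the children
$X\cup\{x\}$, $x\in S$.

Otherwise call $X$ \emph{final}. All graphs $\inc(F[\tau])$ then have treewidth
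$O(k2^k)$. First test whether adding at most one variable to $X$ gives a BDS,
and output it if so. Next, for each $s\in\{2,\dots,k\}$, compute the list of
Lemma~\ref{lem:systems} for every $F[\tau]$. Go through all ways of choosing one
system from each list, and apply Lemma~\ref{lem:values} to the chosen systems.
If it returns a set $Y$, then $Y$ contains a BDS of each $F[\tau]$ by
Lemma~\ref{lem:systems}(i). In this case output $X\cup Y$, which is a BDS of
size $k^{O(\log k)}$ by Observation~\ref{obs:basic}(b). If nothing is output at
any node, answer that there is no BDS of size at most $k$. The numbers of nodes
and of choices are bounded by functions of $k$, so the algorithm is FPT.

Suppose $B$ is a BDS of size at most $k$, and let $X$ be a deepest node with
$X\subseteq B$. The set $B\setminus X$ is a BDS of every $F[\tau]$,
$\tau\in2^X$. It would meet any set $S$ returned at $X$, giving a deeper node
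within $B$. So $X$ is final. If $|B\setminus X|\le1$, the first test succeeds.
Otherwise let $s=|B\setminus X|$ and fix an ordering of $B\setminus X$. By
Lemma~\ref{lem:systems}(ii), this tuple solves one system from each list. For
that choice of systems, Lemma~\ref{lem:values} returns a set $Y$.
\end{proof}

\section{Conclusion}

A strong backdoor set of size $k$ into acyclic or bounded treewidth formulas can
be exploited for model counting in single-exponential time, whatever the lengths
of the clauses. If a backdoor set is wanted explicitly, the size $2^k$ can be
lowered to $k^{O(\log k)}$, and for acyclic formulas to $O(k^2)$ without doubly
exponential running time.

We leave three questions open. Can a strong $\TW$-backdoor set of size
polynomial in $k$ be found in FPT time for $t\ge2$? Can the running time in
Theorem~\ref{thm:forest} be lowered to $2^{O(k)}n^{O(1)}$? And can the base of
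the exponential in Theorem~\ref{thm:count}, which is large in our proof, be made
independent of $t$?

{\small
\begin{thebibliography}{99}

\bibitem{ALS91} S.~Arnborg, J.~Lagergren, and D.~Seese.
Easy problems for tree-decomposable graphs. \emph{J. Algorithms} 12, 1991.

\bibitem{BE85} R.~Bar-Yehuda and S.~Even.
A local-ratio theorem for approximating the weighted vertex cover problem.
\emph{Ann. Discrete Math.} 25, 1985.

\bibitem{BMSS26} O.~Bilyk, A.~Munduzbaev, R.~Sharma, and M.~Siam.
Strong backdoor to forests is FPT: Tight linear-time FPT for essentially general
SAT. arXiv:2611.12321, 2026.

\bibitem{Bod96} H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J. Comput.} 25, 1996.

\bibitem{BH98} H.~L. Bodlaender and T.~Hagerup.
Parallel algorithms with optimal speedup for bounded treewidth.
\emph{SIAM J. Comput.} 27, 1998.

\bibitem{Cou90} B.~Courcelle.
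The monadic second-order logic of graphs I: Recognizable sets of finite graphs.
\emph{Inf. Comput.} 85, 1990.

\bibitem{DKV02} V.~Dalmau, P.~G. Kolaitis, and M.~Y. Vardi.
Constraint satisfaction, bounded treewidth, and finite-variable logics.
In \emph{CP 2002}.

\bibitem{DGGSW26} J.~Dreier, R.~Ganian, M.~Gr\"undel, R.~Sharma, and S.~Wietheger.
Solving SAT via treewidth backdoors in linear time: Beyond sparsity.
arXiv:2610.18540, 2026.

\bibitem{FMR08} E.~Fischer, J.~A. Makowsky, and E.~V. Ravve.
Counting truth assignments of formulas of bounded tree-width or clique-width.
\emph{Discrete Appl. Math.} 156, 2008.

\bibitem{FFG02} J.~Flum, M.~Frick, and M.~Grohe.
Query evaluation via tree-decompositions. \emph{J. ACM} 49, 2002.

\bibitem{FLMRS15} F.~V. Fomin, D.~Lokshtanov, N.~Misra, M.~S. Ramanujan, and S.~Saurabh.
Solving $d$-SAT via backdoors to small treewidth. In \emph{SODA 2015}.

\bibitem{FLMS12} F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh.
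Planar $\mathcal F$-deletion: Approximation, kernelization and optimal FPT
algorithms. In \emph{FOCS 2012}.

\bibitem{GS12} S.~Gaspers and S.~Szeider.
Backdoors to acyclic SAT. In \emph{ICALP 2012}. arXiv:1110.6384.

\bibitem{GS13} S.~Gaspers and S.~Szeider.
Strong backdoors to bounded treewidth SAT. In \emph{FOCS 2013}. arXiv:1204.6233.

\bibitem{Lag98} J.~Lagergren.
Upper bounds on the size of obstructions and intertwines.
\emph{J. Combin. Theory Ser. B} 73, 1998.

\bibitem{LPR22} D.~Lokshtanov, F.~Panolan, and M.~S. Ramanujan.
Backdoor sets on nowhere dense SAT. In \emph{ICALP 2022}.

\bibitem{MR10} N.~H. Mustafa and S.~Ray.
Improved results on geometric hitting set problems.
\emph{Discrete Comput. Geom.} 44, 2010.

\bibitem{NRD14} J.~Nederlof, J.~M.~M. van Rooij, and T.~C. van Dijk.
Inclusion/exclusion meets measure and conquer. \emph{Algorithmica} 69, 2014.

\bibitem{Ros08} B.~Rossman.
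Homomorphism preservation theorems. \emph{J. ACM} 55, 2008.

\bibitem{SS10} M.~Samer and S.~Szeider.
Algorithms for propositional model counting. \emph{J. Discrete Algorithms} 8, 2010.

\bibitem{Tho10} S.~Thomass\'e.
A $4k^2$ kernel for feedback vertex set. \emph{ACM Trans. Algorithms} 6, 2010.

\bibitem{TIAS77} S.~Tsukiyama, M.~Ide, H.~Ariyoshi, and I.~Shirakawa.
A new algorithm for generating all the maximal independent sets.
\emph{SIAM J. Comput.} 6, 1977.

\bibitem{WGS03} R.~Williams, C.~Gomes, and B.~Selman.
Backdoors to typical case complexity. In \emph{IJCAI 2003}.

\bibitem{Wol82} L.~A. Wolsey.
An analysis of the greedy algorithm for the submodular set covering problem.
\emph{Combinatorica} 2, 1982.

\end{thebibliography}
}

\end{document}
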